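\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{Seshadri constants of abelian varieties and two-torsion points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lozovanu reduced Debarre's conjecture on Seshadri constants of indecomposable
polarized abelian varieties to the case of principal polarizations. We give a
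short proof of this reduction by showing directly that an ample line bundle
without fixed components on an abelian variety has Seshadri constant at least
two. The argument applies B\'ezout's inequality once, to a divisor passing
through all the two-torsion points.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be an ample line bundle on a complex abelian variety $A$. Its
\textit{Seshadri constant} is the number
\[
\epsilon(L)\ =\ \inf_{0\in F\subseteq A}\ \frac{(L\cdot F)}{\mult_0(F)}\ ,
\]
with $F$ running through the integral curves that contain the origin. By
translation, any other point would give the same value.

Nakamaye \cite{N96} showed that $\epsilon(L)\geq 1$, with equality exactly when
$(A,L)$ has a principally polarized elliptic curve as a factor. Among
indecomposable pairs, values below $2$ should single out certain Jacobians. The
following statement was proposed by Debarre \cite{D04} for principal
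polarizations, and extended to all polarizations by Lozovanu \cite{Loz20}.

\begin{conjecture}[Debarre]\label{conj:main}
An indecomposable polarized abelian variety $(A,L)$ with $\epsilon(L)<2$ is the
polarized Jacobian of a smooth curve, and this curve is hyperelliptic if
$\dim A\geq 4$.
\end{conjecture}

This note gives a new proof of the main result of \cite{Loz20}.

\begin{theorem}[Lozovanu]\label{thm:main}
Assume Conjecture~\ref{conj:main} for the irreducible principally polarized
abelian varieties of dimension at most $g$. Then it is true for all
indecomposable polarized abelian varieties of dimension at most $g$.
\end{theorem}

We deduce it from a bound that does not depend on any case of the conjecture.

\begin{theorem}\label{thm:bound}
Let $L$ be an ample line bundle on an abelian variety. If $|L|$ has no fixed
component, then $\epsilon(L)\geq 2$.
\end{theorem}

By the classical decomposition theorem, this covers every indecomposable
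polarization that is not principal. The principal case of the conjecture in
dimension at least four is settled in a recent preprint of Grushevsky and
Shatsila \cite{GS26}, as a consequence of their proof of the $\Gamma_{00}$
conjecture. Their result and Theorem~\ref{thm:main} together give the following.

\begin{corollary}\label{cor:main}
Conjecture~\ref{conj:main} is true in every dimension.
\end{corollary}

In particular, the inequality $\epsilon(L)\geq 2$ for indecomposable
non-principal pairs can also be obtained by combining \cite{Loz20} with
\cite{GS26}. Our contribution is a direct proof that uses neither.

The argument in \cite{Loz20} writes $L$ as the pull-back of a principal
polarization by an isogeny. The hypothesis of Theorem~\ref{thm:main} then leaves
three possible targets: products, hyperelliptic Jacobians, and Jacobians of
plane quartics. Products are handled by induction on the dimension. The
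hyperelliptic case uses Welters' theorem and Newton--Okounkov polygons on a
cover of the surface $C-C$. The quartic case uses differentiation estimates, a
three-dimensional Newton--Okounkov body and several numerical subcases.

Here we stay on $A$ and use the fact that $L$ has more than one section. For two
sections $s,t$ of $L$ and a point $a\in A$, the expression
\[
\sigma(x)\ =\ s(a+x)\,t(a-x)\ -\ t(a+x)\,s(a-x)
\]
is a section of a line bundle numerically equivalent to $2L$, and it vanishes
whenever $2x=0$. Multiplication by two pulls $L$ back to the class $4L$, and the
origin back to the set of two-torsion points. Intersecting the divisor of
$\sigma$ with the preimage of a curve therefore gives the bound $4/2=2$,
provided the intersection is proper. The absence of fixed components lets us
arrange this.

The ingredients have well-known precedents. The map $(a,x)\mapsto(a+x,a-x)$ is
the one behind the addition formula for theta functions \cite{M66}. The tensors
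$s\otimes t-t\otimes s$ are those on which the first Gauss--Wahl map is usually
defined, and Alvarado \cite{A24} has related $\epsilon(L)$ to the asymptotic
surjectivity of the higher Gauss--Wahl maps. On abelian surfaces, Steffens
\cite{St98} used multiplication by two to bound a Seshadri constant from above,
and Fuentes Garc\'ia \cite{FG06} studied Seshadri constants along finite
subgroups. Finally, the hypothesis of Theorem~\ref{thm:bound} is the one under
which Ohbuchi \cite{O87} proved that $L^{\otimes 2}$ is very ample. Bauer and
Szemberg \cite{BS97} extended this to the $k$-jet ampleness of
$L^{\otimes(k+1)}$ for $k\geq 1$, which by itself gives only $\epsilon(L)\geq 1$.

\section{Notations and preliminaries}

\subsection{Notations}
All varieties are complex. A polarized abelian variety is
\textit{indecomposable} when it is not a polarized product of two factors of
positive dimension. A principally polarized one is \textit{irreducible} when its
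theta divisor is irreducible. We write $\tau_a$ for translation by $a\in A$,
$n_A$ for multiplication by $n$, $A[2]$ for the kernel of $2_A$, and $\equiv$
for numerical equivalence.

Let $L$ be ample and $g=\dim A$. We use the following textbook facts
\cite[Chapters~1--3]{BL04}.
\begin{itemize}
\item The map $2_A$ is finite and \'etale of degree $4^g$.
\item For $a\in A$ and $n\in\mathbb{Z}$, one has $\tau_a^*L\equiv L$ and
$n_A^*L\equiv n^2L$.
\item The group $K(L)=\{z\in A\mid \tau_z^*L\simeq L\}$ is finite.
\item One has $h^0(L)=(L^g)/g!\geq 1$, with equality exactly when $L$ is
principal.
\end{itemize}
We also need B\'ezout's inequality \cite[Section~12.4]{F84}: if an effective
divisor $D$ on $A$ contains no irreducible component of a reduced curve $G$,
then
\begin{equation}\label{eq:bezout}
(D\cdot G)\ \geq\ \sum_{x\in D\cap G}\mult_x(G)\ .
\end{equation}

\subsection{Fixed components}
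The next statement is a special case of the decomposition theorem
\cite[Theorem~4.3.1]{BL04}. It follows from Riemann--Roch, as we recall in the
appendix.

\begin{proposition}\label{prop:fixed}
Let $(A,L)$ be an indecomposable polarized abelian variety. If $|L|$ has a fixed
component, then $L$ is principal and its theta divisor is irreducible.
\end{proposition}

\section{Polarizations without fixed components}

This section contains the proof of the lower bound, followed by an example
showing that it is optimal.

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Let $g=\dim A$, and let $F\subseteq A$ be an integral curve through the origin,
with $m=\mult_0(F)$. We must show that $(L\cdot F)\geq 2m$.

Put $G=2_A^{-1}(F)$. As $2_A$ is finite and \'etale, $G$ is a reduced curve,
each of its irreducible components maps onto $F$, and it has multiplicity $m$ at
each of the $4^g$ points of $A[2]$. The projection formula gives
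\begin{equation}\label{eq:degree}
4\,(L\cdot G)\ =\ (2_A^*L\cdot G)\ =\ 4^g\,(L\cdot F)\ .
\end{equation}

For $a\in A$ and $s,t\in H^0(A,L)$, the formula
\[
\sigma(x)\ =\ s(a+x)\otimes t(a-x)\ -\ t(a+x)\otimes s(a-x)
\]
defines a global section of the line bundle
$\tau_a^*L\otimes(-1)_A^*\tau_a^*L\equiv 2L$. If $x\in A[2]$, then $a+x=a-x$, so
$\sigma(x)$ has the form $u\otimes v-v\otimes u$ with $u,v$ in the same
one-dimensional vector space. Thus $\sigma$ vanishes on $A[2]$.

\smallskip
\textit{We claim that $a,s,t$ can be chosen so that $\sigma$ does not vanish
identically on any component of $G$.} Since $K(L)$ is finite, there is a point
$z\in F\setminus K(L)$. Every component of $G$ meets the finite set
$Y=2_A^{-1}(z)$, so it is enough to make $\sigma$ non-zero at each point of $Y$.

Let $U\subseteq A$ be the complement of the base locus of $|L|$, and let
$\phi\colon U\to\PP^N$ be the morphism given by $|L|$. The open set
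\[
W\ =\ \{\,w\in U\cap(U-z)\ \mid\ \phi(w+z)\neq\phi(w)\,\}
\]
is non-empty. Indeed, otherwise $\phi\circ\tau_z=\phi$ on $U\cap(U-z)$, and
pulling back $\sO(1)$ gives $\tau_z^*L\simeq L$ on that open set. Its complement
has codimension at least two, because $|L|$ has no fixed component. Hence
$\tau_z^*L\simeq L$ on all of $A$, contrary to the choice of $z$.

As $A$ is irreducible, we can choose $a\in\bigcap_{y\in Y}(W+y)$. Let $y\in Y$.
Then $a-y\in W$ and $(a-y)+z=a+y$, so $\phi$ is defined at $a-y$ and $a+y$ and
takes different values there. Thus some section $s$ vanishes at $a-y$ but not at
$a+y$, and some section $t$ does not vanish at $a-y$. For this pair,
$\sigma(y)\neq 0$. So, for each of the finitely many $y\in Y$, the condition
$\sigma(y)\neq 0$ defines a non-empty Zariski open set of pairs
$(s,t)\in H^0(A,L)^{\oplus 2}$. A general pair lies in all of these sets, which
proves the claim.

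\smallskip
For such a choice, the zero divisor $D\equiv 2L$ of $\sigma$ contains $A[2]$ and
no component of $G$. By \eqref{eq:degree} and \eqref{eq:bezout},
\[
\frac{4^g}{2}\,(L\cdot F)\ =\ 2\,(L\cdot G)\ =\ (D\cdot G)\ \geq\
\sum_{x\in A[2]}\mult_x(G)\ =\ 4^g\,m\ .
\]
Hence $(L\cdot F)\geq 2m$.
\end{proof}

\begin{remark}
The value $2$ is attained by an indecomposable non-principal pair in every
dimension $g$. For $g=1$, take a line bundle of degree two. For $g\geq 2$ we
adapt the curve that computes the Seshadri constant of a hyperelliptic Jacobian
\cite{L96,D04}.

Let $C$ be a very general hyperelliptic curve of genus $g$, so that its Jacobian
$(J,\Theta)$ is simple, and let $w_1,\ldots,w_{2g}$ be distinct Weierstrass
points. The $2g-1$ classes $w_i-w_1$, with $2\leq i\leq 2g$, lie in some
subgroup $H\subseteq J[2]$ of index two. Factor $2_J=f\circ q$, where
$q\colon J\to A=J/H$ is the quotient map, and set $L=f^*\sO_J(\Theta)$. Then $A$
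is simple and $h^0(L)=\deg f=2$. So $\epsilon(L)\geq 2$ by
Proposition~\ref{prop:fixed} and Theorem~\ref{thm:bound}.

The map $C\to A$ given by $P\mapsto q(P-w_1)$ pulls $L$ back to a bundle of
degree $4g$ and sends $w_1,\ldots,w_{2g}$ to the origin. If it has degree $e$
onto its image $F$, then $e\,(L\cdot F)=4g$ and $e\mult_0(F)\geq 2g$. Therefore
$\epsilon(L)=2$.
\end{remark}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}

It remains to derive the two statements about Debarre's conjecture.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(A,L)$ be indecomposable of dimension at most $g$, with $\epsilon(L)<2$. By
Theorem~\ref{thm:bound}, the system $|L|$ has a fixed component. By
Proposition~\ref{prop:fixed}, the pair $(A,L)$ is then an irreducible
principally polarized abelian variety, and for these the conjecture is assumed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
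By Theorem~\ref{thm:main}, we only need to consider an irreducible principally
polarized $(A,\Theta)$ with $\epsilon(\Theta)<2$. In dimension at most three,
every irreducible principally polarized abelian variety is the Jacobian of a
smooth curve \cite[Corollary~11.8.2]{BL04}. In dimension at least four,
\cite[Corollary~2]{GS26} states that such a variety has Seshadri constant less
than $2$ if and only if it is a hyperelliptic Jacobian. This is the only place
where \cite{GS26} is used.
\end{proof}

\section{Appendix: fixed components and decomposability}

To keep the note self-contained, we prove the case of the classical
decomposition theorem quoted above. Recall that a line bundle on $A$ with a
non-zero section is the pull-back of an ample line bundle on the quotient of $A$
by an abelian subvariety \cite[Section~3.3]{BL04}. The two bundles have the same
sections, since the quotient map has connected fibers.

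\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
Let $g=\dim A$, and let $B$ be a prime divisor in the base locus of $|L|$. Put
$M_1=L(-B)$ and $M_2=\sO_A(B)$, so that $h^0(M_1)=h^0(L)$. If $M_1$ is trivial,
then $|L|=\{B\}$ and we are done. Assuming that $M_1$ is non-trivial, we show
that $(A,L)$ decomposes.

For $i=1,2$, write $M_i=p_i^*L_i$, where $p_i\colon A\to A_i=A/K_i$ is the
quotient by an abelian subvariety and $L_i$ is ample. As $M_i$ is non-trivial,
$g_i=\dim A_i$ is positive. By Riemann--Roch,
\[
h^0(M_1)\ =\ h^0(L)\ =\ \sum_{j=0}^{g}\frac{(M_1^j\cdot M_2^{g-j})}{j!\,(g-j)!}\ .
\]
All the terms are non-negative, because $M_1$ and $M_2$ are nef. We have
$M_1^{g_1}\equiv g_1!\,h^0(M_1)\,[K_1]$ and $M_2|_{K_1}\simeq L|_{K_1}$, so the
term with $j=g_1$ equals
\[
h^0(M_1)\cdot h^0(L|_{K_1})\ \geq\ h^0(M_1)\ .
\]
Every other term must therefore vanish. By the same computation, the term with
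$j=g-g_2$ equals $h^0(M_2)\cdot h^0(L|_{K_2})>0$. Hence $g=g_1+g_2$.

The homomorphism $p=(p_1,p_2)\colon A\to A_1\times A_2$ is finite, since
$p^*(L_1\boxtimes L_2)=L$ is ample. It is thus an isogeny, and
\[
h^0(L_1)\ =\ h^0(L)\ =\ \deg(p)\cdot h^0(L_1)\cdot h^0(L_2)\ .
\]
So $\deg(p)=1$ and $(A,L)\simeq(A_1,L_1)\times(A_2,L_2)$, contrary to the
hypothesis.
\end{proof}

\end{document}
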